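\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mixed eigenvalue problems for elliptic systems on domains tending to infinity: the spectrum in the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
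\maketitle

\begin{abstract}
We study elliptic systems, including linear elasticity, with mixed Dirichlet--Neumann conditions on cylinders $\ell\omega_1\times\omega_2$ that grow in $m\ge2$ directions. For one real equation, Roy and Shafrir found the limit of each fixed eigenvalue and suggested that their results might extend to systems. We show that their formula fails for systems, already for a nearly incompressible isotropic layer, and we find the correct one. More generally, we describe the whole spectrum in the gap below the threshold of the infinite layer. On every Lipschitz base it obeys a local Weyl law of order $\ell^{m-1}$, which persists at the threshold itself under a nondegeneracy condition. This law is new also for one equation. We give a sufficient condition for the gap to occur, and verify it for all isotropic laminates.
\end{abstract}

\section{Introduction}\label{sec:intro}

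Let $m\ge2$ and $p,N\ge1$. Let $\omega_1\subset\R^m$ be a bounded Lipschitz domain, with outward normal $\nu(s)$, and let $\omega_2\subset\R^p$ be a bounded domain. The points of $\Omega_\ell=\ell\omega_1\times\omega_2$ are written $(X,\xi)$. The gradient $\nabla u=(\nabla_Xu,\nabla_\xi u)$ of a map $u:\Omega_\ell\to\C^N$ is an $N\times(m+p)$ matrix. Let $A=A(\xi)$ be a measurable family of Hermitian linear maps on such matrices, and put $A[G]=AG\cdot\overline G$. We assume that $A[G]\le C_A|G|^2$ and that, for some $c_A>0$, one of the following holds for all $G$ and a.e.\ $\xi$:
\begin{align}
&A[G]\ge c_A|G|^2, \label{E1}\\
&N=m+p\quad\text{and}\quad A[G]\ge c_A|G+G^T|^2. \label{E2}
\end{align}
The second alternative covers linear elasticity. Consider, in the weak sense, the problem
\begin{equation}\label{prob}
\left\{
\begin{aligned}
-\dv(A\nabla u)&=\lambda u&&\text{in }\Omega_\ell,\\
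u&=0&&\text{on }\ell\omega_1\times\del\omega_2,\\
(A\nabla u)(\nu,0)&=0&&\text{on }\del(\ell\omega_1)\times\omega_2 .
\end{aligned}\right.
\end{equation}
Let $\lambda_\ell^1\le\lambda_\ell^2\le\dots$ be its eigenvalues, let $u_\ell^k$ be orthonormal eigenfunctions, and set $\cN_\ell(\lambda)=\#\{k:\lambda_\ell^k<\lambda\}$. We write $\sigma_\ell^1$ for the first eigenvalue with Dirichlet conditions on all of $\del\Omega_\ell$.

Two families of problems govern the limit $\ell\to\infty$. The first is set on the cross section. For $\zeta\in\R^m$ let
\[
q_\zeta(\phi)=\int_{\omega_2}A[(i\phi\otimes\zeta,\nabla_\xi\phi)],\qquad
\mu(\zeta)=\min_{0\ne\phi\in H^1_0(\omega_2;\C^N)}\frac{q_\zeta(\phi)}{\|\phi\|^2},\qquad
\mu_*=\min_{\zeta\in\R^m}\mu(\zeta).
\]
We call $\mu_*$ the \emph{threshold}. It is the bottom of the spectrum of the layer $\R^m\times\omega_2$, and also the limit of $\sigma_\ell^1$ (see \cite{CR} for one equation, and \eqref{bulk} below).

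The second family is set on a half-cylinder. For $\nu\in S^{m-1}$, $\eta\in\nu^\perp$, and $v=v(t,\xi)$ vanishing on $(-\infty,0)\times\del\omega_2$, let
\[
q_{\nu,\eta}(v)=\int_{(-\infty,0)\times\omega_2}A[(\del_tv\otimes\nu+iv\otimes\eta,\nabla_\xi v)],\qquad
Z^{\nu,\eta}=\inf_{v\ne0}\frac{q_{\nu,\eta}(v)}{\|v\|^2},
\]
and put
\[
Z_\circ=\min_{\nu}Z^{\nu,0},\qquad Z_*=\min_{\nu}\ \min_{\eta\in\nu^\perp}Z^{\nu,\eta}.
\]
For a real equation, $\mu_*=\mu(0)$; let $W$ be the corresponding positive eigenfunction and $A_{12}$ the upper right $m\times p$ block of $A$. The following theorem was proved in \cite{RS}, after the case $m=1$ had been treated in \cite{CRS}.

\begin{theorem}[Roy--Shafrir]\label{th:RS}
Suppose that $N=1$, that $A$ is real and that $\omega_1,\omega_2$ are of class $C^1$. Then $\lambda_\ell^k\to Z_\circ$ for every fixed $k$. If $A_{12}\nabla W\not\equiv0$, then $Z_\circ<\mu_*$. Otherwise $\lambda_\ell^1=\mu_*$ for every $\ell$.
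\end{theorem}

The inequality $\lim\lambda_\ell^1<\mu_*$ is known as the \emph{gap phenomenon}. The proof of Theorem~\ref{th:RS} uses positive eigenfunctions and Picone's identity. The case of systems is raised in \cite{RS} and left open. The theorem also leaves open how many eigenvalues fall into the gap and how they are distributed there. We address both questions.

For $\lambda\le\mu_*$ let $n(\nu,\eta,\lambda)$ be the number of eigenvalues of $q_{\nu,\eta}$ strictly below $\lambda$, and define
\[
\rho(\nu,\lambda)=\frac1{(2\pi)^{m-1}}\int_{\nu^\perp}n(\nu,\eta,\lambda)\,d\eta,\qquad
\Theta(\lambda)=\int_{\del\omega_1}\rho(\nu(s),\lambda)\,ds .
\]
To reach the threshold itself we shall assume that, for some $\zeta_0\in\R^m$ and $c_0>0$,
\begin{equation}\label{ND}
\mu(\zeta)\ge\mu_*+c_0|\zeta-\zeta_0|^2\qquad\text{for all }\zeta\in\R^m .
\end{equation}
This holds for every real equation and for homogeneous isotropic elasticity.

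\begin{theorem}[Main Result]\label{th:main}
Let $\omega_1$ be Lipschitz and $g\in C(\overline{\omega_1})$.
\begin{enumerate}
\item[(i)] For every $\lambda<\mu_*$,
\begin{equation}\label{weyl}
\lim_{\ell\to\infty}\frac1{\ell^{m-1}}\sum_{\lambda_\ell^k<\lambda}\int_{\Omega_\ell}g(X/\ell)\,|u_\ell^k|^2=\int_{\del\omega_1}g(s)\,\rho(\nu(s),\lambda)\,ds .
\end{equation}
In particular, $\cN_\ell(\lambda)=\Theta(\lambda)\ell^{m-1}+o(\ell^{m-1})$.
\item[(ii)] If \eqref{ND} holds, then $\Theta(\mu_*)<\infty$ and \eqref{weyl} is valid also for $\lambda=\mu_*$. Moreover, the number of eigenvalues of \eqref{prob} below the first Dirichlet eigenvalue satisfies
\[
\cN_\ell(\sigma_\ell^1)=\Theta(\mu_*)\ell^{m-1}+o(\ell^{m-1}).
\]
\end{enumerate}
\end{theorem}

The next result identifies the limit of $\lambda_\ell^k$ throughout the range $k=o(\ell^m)$. When $\omega_1$ is $C^1$, we fix a continuous extension $\tilde\nu$ of the normal to $\overline{\omega_1}$. We then write $\nabla^\top u=\nabla_Xu\,(I-\tilde\nu\otimes\tilde\nu)$, with $\tilde\nu$ evaluated at $X/\ell$, for the gradient along the edge.

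\begin{theorem}[Limit of the Eigenvalues]\label{th:limit}
Let $k=k(\ell)=o(\ell^m)$, and suppose that $k/\ell^{m-1}\to\theta\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\theta>0$, then $\lambda_\ell^k\to\sup\{\lambda<\mu_*:\Theta(\lambda)<\theta\}$.
\item[(ii)] If $\theta=0$ (for instance, if $k$ is fixed) and $\omega_1$ is $C^1$, then $\lambda_\ell^k\to Z_*$.
\item[(iii)] In case (ii) suppose that $Z_*<\mu_*$, and let $\cZ=\{(\nu,\eta):Z^{\nu,\eta}=Z_*\}$. If $K\subset\overline{\omega_1}$ is compact and contains no boundary point whose normal occurs in $\cZ$, then $\int_{\ell K\times\omega_2}|u_\ell^k|^2\to0$. Furthermore,
\begin{equation}\label{wrinkle}
\liminf_{\ell\to\infty}\int_{\Omega_\ell}|\nabla^\top u_\ell^k|^2\ge\min_{(\nu,\eta)\in\cZ}|\eta|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

A pair $(\zeta,\phi)$ with $\|\phi\|=1$ and $q_\zeta(\phi)=\mu_*$ will be called a \emph{threshold wave}. Its \emph{lateral stress} $T(\xi)$ is the matrix formed by the first $m$ columns of $A(i\phi\otimes\zeta,\nabla_\xi\phi)$. For a real equation $T$ is the vector $A_{12}\nabla W$.

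\begin{theorem}[The Gap Phenomenon]\label{th:gap}
If some threshold wave has $T\not\equiv0$, then $Z_*<\mu_*$. Moreover, for every Lipschitz $\omega_1$ there is $\lambda<\mu_*$ with $\Theta(\lambda)>0$.
\end{theorem}

For a real equation $Z_*=Z_\circ$. Our last result shows that this fails for an ordinary elastic plate with clamped faces and a free edge.

\begin{theorem}[Elastic Layers]\label{th:el}
Let $m=2$, $p=1$, $N=3$ and $\omega_2=(0,\pi)$. Let $A[G]=\mathsf C(\xi)e\cdot\overline e$, where $e=\frac12(G+G^T)$ and $\mathsf C(\xi)$ is a real, bounded and uniformly positive elasticity tensor.
\begin{enumerate}
\item[(i)] The hypothesis of Theorem~\ref{th:gap} can fail only if $\be_3\otimes\be_3$ is an eigenvector of $\mathsf C(\xi)$ for a.e.\ $\xi$. It holds whenever $\mathsf C(\xi)$ is isotropic for a.e.\ $\xi$.
\item[(ii)] Let $A[G]=2|e|^2+\Lambda|\tr e|^2$ with a constant $\Lambda>-2/3$. Then $\mu_*=1$ and \eqref{ND} holds. There is $\delta>0$, independent of $\Lambda$, such that
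\[
Z_*\le1-\delta\quad\text{for all }\Lambda,\qquad\text{whereas}\qquad \lim_{\Lambda\to\infty}Z_\circ=1 .
\]
\end{enumerate}
\end{theorem}

Thus, when the Poisson ratio $\Lambda/(2\Lambda+2)$ is close to $1/2$, the formula of Theorem~\ref{th:RS} gives the wrong limit on every $C^1$ base. It misses almost the entire gap. By \eqref{wrinkle}, the lowest modes then oscillate along the edge on the scale of the thickness. The criterion for the absence of a gap in Theorem~\ref{th:RS} also fails for systems, and both failures occur under \eqref{E1} as well; see Remark~\ref{rem:E1}. We obtain no rates of convergence, and no explicit value of $\Lambda$ beyond which $Z_*<Z_\circ$.

Section~\ref{sec:not} sets up the notation and a local variational problem. Upper and lower bounds for the eigenvalues are proved in Sections~\ref{sec:up} and~\ref{sec:low}, and together they give Theorem~\ref{th:main}. Sections~\ref{sec:lim}, \ref{sec:gap} and \ref{sec:el} contain the proofs of Theorems~\ref{th:limit}, \ref{th:gap} and \ref{th:el}, respectively.

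Several earlier works are close to ours. For $m=1$, the gap phenomenon for operators of $p$-Laplace type is studied in \cite{ERS,RRR}. Nazarov described localization at the edge of thin domains for the Laplacian \cite{N1} and for homogeneous isotropic gaskets \cite{N2,N3}. Zernov and Kaplunov \cite{ZK} proved variationally that an isotropic half-plate, with free or fixed faces, carries edge waves. Theorem~\ref{th:gap} is in the spirit of that work, of \cite{CRS}, and of the Barnett--Lothe criterion for Rayleigh waves \cite{BL}. Minimization over a tangential frequency is familiar from the magnetic Neumann Laplacian \cite{HM}. Edge states in smooth domains were counted for that operator by Frank \cite{F}, and for the Robin Laplacian in \cite{KKR}. Our localization of eigenvalue sums by a continuous partition of unity follows \cite{SS,FG}; Frank and Larson \cite{FL} used it for the Dirichlet Laplacian on Lipschitz domains. We combine it with a stability property of the localized problem (Lemma~\ref{lem:cont}), which requires neither positivity nor regularity of eigenfunctions.

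\section{Notation, auxiliary spaces and problems}\label{sec:not}

The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $B(y,R)$ is a ball in $\R^m$. For open $D\subset\R^m$ put
\[
V(D)=H^1\big(D;L^2(\omega_2;\C^N)\big)\cap L^2\big(D;H^1_0(\omega_2;\C^N)\big),\qquad Q_D(u)=\int_{D\times\omega_2}A[\nabla u].
\]
The space $V(\R_-)$, on which $q_{\nu,\eta}$ is defined, has the analogous meaning. We set $D_\nu=\{X\cdot\nu<0\}$ and $d_D(X)=\dist(X,\del D)$.

A \emph{graph domain} is a set $\{x_1<f(x')\}$, in some orthonormal coordinates, with $f:\R^{m-1}\to\R$ Lipschitz. If $f$ has Lipschitz constant at most $L$, then
\begin{equation}\label{korn}
\|u\|_{H^1}^2\le C_L\,Q_D(u),\qquad u\in V(D).
\end{equation}
Under \eqref{E1} this is Poincar\'e's inequality in $\xi$. Under \eqref{E2} we first extend $u$ by zero to $D\times\R^p$. We then use Korn's inequality $\|\nabla u\|\le C\|\nabla u+\nabla u^T\|$, which holds for $H^1$ fields on the region below a Lipschitz graph, with $C$ depending only on $L$ and the dimension \cite{Ni}.

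Apply \eqref{korn} in a half-space to $e^{i\zeta\cdot X}\phi(\xi)$ and to $e^{i\eta\cdot X}v(X\cdot\nu,\xi)$, multiplied by slowly varying cutoffs. This gives
\begin{equation}\label{coer}
q_\zeta(\phi)\ge c\big(\|\phi\|_{H^1}^2+|\zeta|^2\|\phi\|^2\big),\qquad
q_{\nu,\eta}(v)\ge c\big(\|v\|_{H^1}^2+|\eta|^2\|v\|^2\big).
\end{equation}
Hence the min-max values of these forms are continuous in the parameters, and they tend to infinity with $|\zeta|$ or $|\eta|$. In particular, the minima defining $\mu_*$, $Z_\circ$ and $Z_*$ are attained. The Fourier transform in $X$ yields
\begin{equation}\label{thr}
Q_{\R^m}(u)\ge\mu_*\|u\|^2 .
\end{equation}

Let $(\zeta,\phi)$ be a threshold wave and let $h\in C_c^\infty(\R^m)$ be real. The Rayleigh quotient of $h(X/r)e^{i\zeta\cdot X}\phi$ is at most $\mu_*+Cr^{-2}$, because $\int h\nabla h=0$. Use one such function with $r=\ell$, then disjoint translates with $r$ fixed, then the one-dimensional analogue. We obtain, for $\eps>0$ and large $\ell$,
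\begin{equation}\label{bulk}
\mu_*\le\sigma_\ell^1\le\mu_*+C\ell^{-2},\qquad \cN_\ell(\mu_*+\eps)\ge c_\eps\ell^m,\qquad Z_*\le\mu_* .
\end{equation}

If $\chi_j$ are real Lipschitz functions of $X$ with $\sum\chi_j^2=1$, then expanding the squares gives the localization inequality
\begin{equation}\label{IMS}
\sum_jQ_D(\chi_ju)\le Q_D(u)+C_A\int_{D\times\omega_2}\sum_j|\nabla\chi_j|^2|u|^2 .
\end{equation}
The same holds for $q_{\nu,\eta}$ with functions of $t$, and with an integral in place of the sum. Together with \eqref{korn}, it shows that \eqref{prob} has discrete spectrum. We fix Lipschitz functions $\alpha,\beta$ on $[0,\infty)$ with $\alpha^2+\beta^2=1$, $\alpha=1$ on $[0,1]$ and $\alpha=0$ on $[2,\infty)$.

The \emph{index} $\ind\cE$ of a Hermitian form is the supremum of the dimensions of the subspaces on which it is negative. A form of finite index is nonnegative on a subspace of that codimension. Therefore
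\begin{equation}\label{index}
\cE(u)\ge\sum_j\cE_j(\chi_ju)\ \text{ for all }u\quad\Longrightarrow\quad\ind\cE\le\sum_j\ind\cE_j .
\end{equation}
We extend the definition of $n$ to all real $\lambda$ by $n(\nu,\eta,\lambda)=\ind(q_{\nu,\eta}-\lambda\|\cdot\|^2)$.

For the analysis at the threshold we need an auxiliary potential. Let $P\ge0$ be continuous on $[0,\infty)$ and equal to a constant $P_\infty$ on $[t_0,\infty)$. Put
\[
Q_D^P(u)=Q_D(u)+\int P(d_D)|u|^2,\qquad q^P_{\nu,\eta}(v)=q_{\nu,\eta}(v)+\int P(|t|)|v|^2,\qquad\mu_*^P=\mu_*+P_\infty .
\]
The quantities $n^P,\rho^P,\Theta^P,\cN_\ell^P$ are defined from these forms as before.

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item[(a)] For fixed $\lambda<\mu_*^P$, the function $n^P(\nu,\eta,\lambda)$ is bounded and vanishes for large $|\eta|$, uniformly in $\nu$.
\item[(b)] Let $\lambda<\mu_*$, or let $\lambda=\mu_*$ and assume \eqref{ND}. Then, for each $\nu$, we have $n(\nu,\eta,\lambda+0)=n(\nu,\eta,\lambda)$ for a.e.\ $\eta\in\nu^\perp$.
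\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(\nu,\eta)=\min_{\tau\in\R}\mu(\eta+\tau\nu)\ge\mu_*$, and suppose that $\lambda<\mu(\nu,\eta)+P_\infty$. Put $\alpha_R=\alpha(|t|/R)$ and $\beta_R=\beta(|t|/R)$, with $R\ge t_0$. The Fourier transform in $t$ gives $q^P_{\nu,\eta}(\beta_Rv)\ge(\mu(\nu,\eta)+P_\infty)\|\beta_Rv\|^2$. For large $R$, \eqref{IMS} then implies
\[
q^P_{\nu,\eta}(v)-\lambda\|v\|^2\ge q_{\nu,\eta}(\alpha_Rv)-(\lambda+1)\|\alpha_Rv\|^2 .
\]
The right side has finite index by \eqref{coer} and Rellich's theorem. If $\lambda<\mu_*^P$, then $R$ and the bound on the index are independent of $(\nu,\eta)$. The vanishing for large $|\eta|$ follows from \eqref{coer}. This proves (a). It also shows that $q_{\nu,\eta}$ has no essential spectrum below $\mu(\nu,\eta)$.

For (b), let $\eta_0=0$ if $\lambda<\mu_*$. Otherwise let $\eta_0$ be the projection of $\zeta_0$ on $\nu^\perp$. In both cases $\lambda<\mu(\nu,\eta)$ for $\eta\ne\eta_0$. Along a ray $\eta=\eta_0+r\omega$, $r>0$, the forms $q_{\nu,\eta}-\lambda\|\cdot\|^2$ thus define Fredholm operators from $V(\R_-)$ to its dual. These operators are polynomial in $r$ and invertible for large $r$. By the analytic Fredholm theorem, they are invertible outside a discrete subset of $(0,\infty)$. Passing to polar coordinates, we see that $\lambda$ lies in the resolvent set for a.e.\ $\eta$.
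\end{proof}

We now introduce the local problem. Fix $0\le\chi\in C_c^\infty(B(0,1))$ with $\int\chi^2=1$. For $R\ge1$ and $y\in\R^m$ let $\chi_y(X)=R^{-m/2}\chi((X-y)/R)$. Then $\int\chi_y^2\,dy=1$, and
\begin{equation}\label{IMSc}
\int Q_D^P(\chi_yu)\,dy\le Q_D^P(u)+\eps_R\|u\|^2,\qquad\eps_R=C_A\|\nabla\chi\|^2R^{-2}.
\end{equation}
A finite, possibly empty, family $(\varphi_j)$ in $V(D)$ is \emph{admissible} if $\|\sum c_j\varphi_j\|^2\le\sum|c_j|^2$ for all $c_j\in\C$. Bessel's inequality holds for such families. Define
\[
F_R(D,y,\lambda)=\sup_{(\varphi_j)\text{ admissible}}\ \sum_j\cB_D(\varphi_j),\qquad
\cB_D(\varphi)=\lambda\|\chi_y\varphi\|^2-Q_D^P(\chi_y\varphi).
\]
This function is nonnegative and lower semicontinuous in $y$. It is unchanged when $D$ and $y$ are translated together, and it depends on $D$ only through $D\cap B(y,2R+t_0)$. By \eqref{thr},
\begin{equation}\label{vanish}
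F_R(D,y,\lambda)=0\qquad\text{if }\lambda<\mu_*^P\text{ and }d_D(y)>R+t_0 .
\end{equation}

\begin{lemma}\label{lem:cont}
On graph domains with Lipschitz constant at most $L$, the function $F_R(D,y,\lambda)$ is bounded uniformly in $D$ and $y$. If $D_i=\{x_1<f_i(x')\}$ and $D=\{x_1<f(x')\}$ are such domains and $f_i\to f$ locally uniformly, then $F_R(D_i,y,\lambda)\to F_R(D,y,\lambda)$.
\end{lemma}

\begin{proof}
The reflection $(x_1,x')\mapsto(2f(x')-x_1,x')$ gives an extension operator $V(D)\to V(\R^m)$ whose norm depends only on $L$. After multiplication by a cutoff, a function supported in $B(y,R)$ has an extension supported in $B(y,2R)$.

Given an admissible family, make a unitary change of the family that diagonalizes $\cB_D$. This preserves admissibility and the sum $\sum\cB_D(\varphi_j)$. Discard the members with $\cB_D(\varphi_j)\le0$. The remaining functions $\chi_y\varphi_j$ are linearly independent, and on their span $\|w\|_{H^1}^2\le C\|w\|^2$ by \eqref{korn}. By extension and Rellich's theorem, their number is at most some $M$ independent of $D$ and $y$. Each term is at most $|\lambda|\sup\chi_y^2$, so $F_R$ is uniformly bounded.

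We have $1_{D_i}\to1_D$ a.e., and $d_{D_i}\to d_D$ locally uniformly. Extend an admissible family on $D$ to $\R^m$ and restrict it to $D_i$. The Gram matrices and the values of $\cB$ converge by dominated convergence. Dividing the family by a factor tending to $1$ makes it admissible on $D_i$. Hence $\liminf F_R(D_i,y,\lambda)\ge F_R(D,y,\lambda)$.

For the opposite inequality, take almost optimal families $(\varphi_{i,j})_{j\le M}$ on $D_i$, reduced as above and completed by zeros. Let $w_{i,j}$ be the extensions of $\chi_y\varphi_{i,j}$. They are bounded in $H^1$ and supported in $B(y,2R)$. Take a subsequence realizing the upper limit, along which
\[
1_{D_i}\varphi_{i,j}\rightharpoonup\varphi_j\ \text{ in }L^2,\qquad
w_{i,j}\to w_j\ \text{ weakly in }H^1\text{ and strongly in }L^2 .
\]
The limits satisfy $\|\sum c_j\varphi_j\|^2\le\sum|c_j|^2$, and $w_j=\chi_y\varphi_j$ on $D$. Since $1_{D_i}\nabla w_{i,j}\rightharpoonup1_D\nabla w_j$ and $A\ge0$,
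\begin{equation}\label{usc}
\limsup_{i\to\infty}F_R(D_i,y,\lambda)\le\sum_j\Big(\lambda\int_{D\times\omega_2}|w_j|^2-Q_D^P(w_j)\Big).
\end{equation}
The functions $\varphi_j$ need not belong to $V(D)$. Choose a Lipschitz function $0\le\vartheta\le1$ with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. The functions $\vartheta(\chi_y/\eps)\varphi_j$ do belong to $V(D)$, and they form an admissible family. Moreover, $\vartheta(\chi_y/\eps)w_j\to w_j$ in $V(D)$ as $\eps\to0$. Indeed, $\nabla w_j=0$ a.e.\ in $D\times\omega_2$ where $\chi_y=0$, and the term containing $\vartheta'$ is bounded by $C|\varphi_j|1_{\{\eps\le\chi_y\le2\eps\}}$. So the right side of \eqref{usc} is at most $F_R(D,y,\lambda)$.
\end{proof}

\section{The upper bound}\label{sec:up}

In this section and in Theorem~\ref{th:low}, $\lambda_\ell^k$ and $u_\ell^k$ refer to the form $Q^P_{\ell\omega_1}$. Set
\[
S_\ell(\lambda,g)=\sum_k(\lambda-\lambda_\ell^k)_+\int_{\Omega_\ell}g(X/\ell)|u_\ell^k|^2,\qquad
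S(\nu,\lambda)=\int_{-\infty}^\lambda\rho^P(\nu,\tau)\,d\tau .
\]
By Lemma~\ref{lem:half}(a), $S(\nu,\cdot)$ is locally Lipschitz on $(-\infty,\mu_*^P)$, uniformly in $\nu$. An upper bound for the eigenvalues takes the form of a lower bound for $S_\ell$.

\begin{theorem}[Upper Bound]\label{th:up}
If $\lambda<\mu_*^P$ and $g$ is continuous and strictly positive on $\overline{\omega_1}$, then
\[
\liminf_{\ell\to\infty}\ell^{1-m}S_\ell(\lambda,g)\ge\int_{\del\omega_1}g(s)\,S(\nu(s),\lambda)\,ds .
\]
\end{theorem}

We need three lemmas. The first is applied both to $\ell\omega_1$ and to a \emph{periodic half-space}. By this we mean the quotient of $D_\nu$ by a cubic lattice in $\nu^\perp$ of period $b>4R$; the point $y$ then ranges over the corresponding quotient of $\R^m$. Expanding in Fourier series, we see that the spectrum of a periodic half-space below $\mu_*^P$ consists of the eigenvalues of the forms $q^P_{\nu,\eta}$, with $\eta$ in the dual lattice.

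\begin{lemma}\label{lem:sand}
Let $D$ be $\ell\omega_1$ or a periodic half-space, and let $\lambda<\mu_*^P$. Let $\lambda_k$ be the eigenvalues of $Q_D^P$ below $\lambda$, with orthonormal eigenfunctions $u_k$. Then
\begin{align}
F_R(D,y,\lambda)&\le\sum_k(\lambda-\lambda_k)\|\chi_yu_k\|^2,\label{sand1}\\
\sum_k(\lambda-\lambda_k)&\le\int F_R(D,y,\lambda+\eps_R)\,dy.\label{sand2}
\end{align}
\end{lemma}

\begin{proof}
By the spectral theorem, $\cB_D(\varphi)\le\sum_k(\lambda-\lambda_k)|\langle\varphi,\chi_yu_k\rangle|^2$. Summing over an admissible family and using Bessel's inequality gives \eqref{sand1}. By \eqref{IMSc},
\[
\lambda-\lambda_k\le\int\big((\lambda+\eps_R)\|\chi_yu_k\|^2-Q_D^P(\chi_yu_k)\big)\,dy .
\]
The family $(u_k)$ is admissible, so summing over $k$ gives \eqref{sand2}.
\end{proof}

\begin{lemma}\label{lem:flat}
Put $\Phi_R(\nu,\lambda)=\int_\R F_R(D_\nu,r\nu,\lambda)\,dr$. For $\lambda<\mu_*^P$,
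\[
S(\nu,\lambda-\eps_R)\le\Phi_R(\nu,\lambda)\le S(\nu,\lambda).
\]
\end{lemma}

\begin{proof}
Let $\Sigma(\eta,\lambda)=\int_{-\infty}^\lambda n^P(\nu,\eta,\tau)\,d\tau$. This is the sum of $\lambda-E$ over the eigenvalues $E<\lambda$ of $q^P_{\nu,\eta}$. By Lemma~\ref{lem:half}(a) and the continuity of the min-max values, it is continuous and compactly supported in $\eta$. The periodic half-space has the same local problems as $D_\nu$, and they depend on $y$ only through $y\cdot\nu$. Integrating \eqref{sand1} in $y$, and using \eqref{sand2} at the level $\lambda-\eps_R$, we get
\[
b^{1-m}\sum_\eta\Sigma(\eta,\lambda-\eps_R)\le\Phi_R(\nu,\lambda)\le b^{1-m}\sum_\eta\Sigma(\eta,\lambda).
\]
Here $\eta$ runs over a cubic lattice of period $2\pi/b$. As $b\to\infty$ these Riemann sums converge to $S(\nu,\lambda-\eps_R)$ and $S(\nu,\lambda)$.
\end{proof}

\begin{lemma}\label{lem:blow}
For $\lambda<\mu_*^P$, $g\in C(\R^m)$ and fixed $R$,
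\[
\lim_{\ell\to\infty}\ell^{1-m}\int_{\R^m}g(y/\ell)F_R(\ell\omega_1,y,\lambda)\,dy=\int_{\del\omega_1}g(s)\,\Phi_R(\nu(s),\lambda)\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{vanish} and a partition of unity, we may assume that $g$ has compact support in an open set where $\omega_1$ coincides with a graph domain $\{x_1<f(x')\}$. Write
\[
y=\ell s+r\be_1,\qquad s=(f(z'),z'),\qquad dy=\ell^{m-1}\,dz'\,dr .
\]
By \eqref{vanish}, only a bounded set of $(z',r)$, independent of $\ell$, contributes. For large $\ell$ we have $F_R(\ell\omega_1,y,\lambda)=F_R(D_{\ell,z'},r\be_1,\lambda)$ on the support of the integrand, where
\[
D_{\ell,z'}=\big\{x_1<\ell\big(f(z'+x'/\ell)-f(z')\big)\big\}.
\]
These are graph domains with a common Lipschitz constant. By Rademacher's theorem, for a.e.\ $z'$ their defining functions converge locally uniformly to that of $D_{\nu(s)}$. Lemma~\ref{lem:cont} and dominated convergence show that the limit equals
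\[
\iint g(s)\,F_R(D_{\nu(s)},r\be_1,\lambda)\,dr\,dz' .
\]
With $\nu_1=\nu(s)\cdot\be_1>0$, we have $F_R(D_\nu,r\be_1,\lambda)=F_R(D_\nu,r\nu_1\nu,\lambda)$ and $ds=dz'/\nu_1$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:up}]
Extend $g$ to a positive continuous function on $\R^m$. For fixed $R$ we have $\int g(y/\ell)\chi_y(X)^2dy=(1+o(1))g(X/\ell)$, uniformly for $X\in\ell\omega_1$. So \eqref{sand1} gives
\[
\int g(y/\ell)F_R(\ell\omega_1,y,\lambda)\,dy\le(1+o(1))S_\ell(\lambda,g).
\]
By Lemmas~\ref{lem:blow} and~\ref{lem:flat}, the lower limit in the theorem is at least $\int_{\del\omega_1}g\,S(\nu,\lambda-\eps_R)\,ds$. Now let $R\to\infty$.
\end{proof}

\section{The lower bound}\label{sec:low}

\begin{theorem}[Lower Bound]\label{th:low}
If $\lambda<\mu_*^P$, then
\[
\limsup_{\ell\to\infty}\ell^{1-m}S_\ell(\lambda,1)\le\int_{\del\omega_1}S(\nu(s),\lambda)\,ds .
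\]
\end{theorem}

\begin{proof}
Take $R$ so large that $\lambda+\eps_R<\mu_*^P$. By \eqref{sand2} and Lemmas~\ref{lem:blow} and~\ref{lem:flat}, the upper limit is at most $\int_{\del\omega_1}S(\nu,\lambda+\eps_R)\,ds$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By linearity we may assume that $0<g<1$. Apply Theorem~\ref{th:up} to $g$ and to $1-g$, and Theorem~\ref{th:low} to their sum. This gives
\[
\ell^{1-m}S_\ell(\lambda,g)\to\int_{\del\omega_1}g\,S(\nu,\lambda)\,ds\qquad(\lambda<\mu_*^P).
\]
Let $\cN_\ell^P(\lambda,g)$ be the sum on the left of \eqref{weyl}, formed for $Q^P_{\ell\omega_1}$. It is nondecreasing in $\lambda$, and $S_\ell(\cdot,g)$ is its primitive. We bound it by the left and right difference quotients of $S_\ell$. Since $\rho^P$ is left continuous in $\lambda$, we obtain
\begin{multline}\label{count}
\int_{\del\omega_1}g\,\rho^P(\nu,\lambda)\,ds\le\liminf\ell^{1-m}\cN_\ell^P(\lambda,g)\\
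\le\limsup\ell^{1-m}\cN_\ell^P(\lambda,g)\le\int_{\del\omega_1}g\,\rho^P(\nu,\lambda+0)\,ds .
\end{multline}
By scaling, this holds for every positive continuous $g$. For $P=0$ the two extreme terms agree, by Lemma~\ref{lem:half}.
\end{proof}

At $\lambda=\mu_*$ the error $\eps_R$ can no longer be absorbed, and \eqref{vanish} is not available. We therefore localize on a scale comparable to the distance from the boundary. The interior pieces are controlled by the following variant of the Berezin--Li--Yau argument \cite{LY}.

\begin{lemma}\label{lem:ball}
Assume \eqref{ND}, and let $a>0$ and $r\ge1$. On functions supported in a ball of radius $r$, the form $Q_{\R^m}-(\mu_*+ar^{-2})\|\cdot\|^2$ has index at most $C_a$, independently of $r$. The same is true of $q_{\nu,\eta}-(\mu_*+ar^{-2})\|\cdot\|^2$ on functions supported in an interval of length $2r$ contained in $(-\infty,0)$, uniformly in $(\nu,\eta)$.
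\end{lemma}

\begin{proof}
Put $\eps=ar^{-2}$, and let $\Pi(\zeta)$ be the spectral projection of $q_\zeta$ onto $(-\infty,\mu_*+2\eps)$. Its rank is bounded in terms of $a$ by \eqref{coer}. By \eqref{ND} it vanishes unless $c_0|\zeta-\zeta_0|^2<2\eps$. Let $u_1,\dots,u_J$ be an orthonormal basis of a negative subspace, and let $\hat u_j$ be the unitary Fourier transforms in $X$. Since $q_\zeta(\phi)-\mu_*\|\phi\|^2\ge2\eps\|(1-\Pi(\zeta))\phi\|^2$, we have $\int\|\Pi(\zeta)\hat u_j(\zeta)\|^2d\zeta>1/2$. Bessel's inequality gives
\[
\frac J2\le\int\sum_j\|\Pi(\zeta)\hat u_j(\zeta)\|^2\,d\zeta\le\frac{|B(0,r)|}{(2\pi)^m}\int\rank\Pi(\zeta)\,d\zeta\le C_a .
\]
For $q_{\nu,\eta}$, transform in $t$ and integrate over the line $\zeta=\eta+\tau\nu$ instead.
\end{proof}

In the next lemma $\eta_0$ is the projection of $\zeta_0$ on $\nu^\perp$.

\begin{lemma}\label{lem:log}
Assume \eqref{ND} and let $a>0$. There is a constant $C$, independent of $\nu$ and $\eta$, such that the index of the form
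\[
q_{\nu,\eta}(v)-\int\Big(\mu_*+\frac a{1+t^2}\Big)|v|^2
\]
is at most $C\big(1+\log_+\frac1{|\eta-\eta_0|}\big)1_{\{|\eta|\le C\}}$.
\end{lemma}

\begin{proof}
The index vanishes for large $|\eta|$ by \eqref{coer}. Take a partition $\sum_{i\ge0}\vartheta_i^2=1$ with $|\vartheta_i'|\le C2^{-i}$, where $\vartheta_0$ is supported in $[-2,0]$ and $\vartheta_i$ in $[-2^{i+1},-2^{i-1}]$ for $i\ge1$. By \eqref{IMS}, the form is at least
\[
\sum_{i\ge0}\Big(q_{\nu,\eta}(\vartheta_iv)-(\mu_*+a'4^{-i})\|\vartheta_iv\|^2\Big)
\]
for some $a'$. The term $i=0$ has bounded index by \eqref{coer} and Rellich's theorem. The other terms have bounded index by Lemma~\ref{lem:ball}. They are nonnegative as soon as $a'4^{-i}\le c_0|\eta-\eta_0|^2$, by \eqref{ND}. Now apply \eqref{index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Lemma~\ref{lem:log} shows that $\rho(\nu,\mu_*)$ is bounded, so $\Theta(\mu_*)<\infty$. We claim that, for every $K>0$,
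\begin{equation}\label{claim}
\limsup_{\ell\to\infty}\ell^{1-m}\cN_\ell(\mu_*+K\ell^{-2})\le\Theta(\mu_*).
\end{equation}
This suffices. Indeed, let $0<g<1$. Part (i) with $\lambda\uparrow\mu_*$ gives the lower bound in \eqref{weyl} at $\lambda=\mu_*$, both for $g$ and for $1-g$. Then \eqref{claim} forces equality. The formula for $\cN_\ell(\sigma_\ell^1)$ follows from \eqref{claim} and \eqref{bulk}.

Let $D=\ell\omega_1$ and $d=d_D$. Take a Whitney partition $\sum_j\psi_j^2=1$ on $D$. Thus $\psi_j$ is supported in a ball $B_j\subset D$ of radius $r_j$, the balls have bounded overlap, $r_j\le d\le Cr_j$ on $B_j$, and $\sum|\nabla\psi_j|^2\le Cd^{-2}$. For large $R$ set $\chi_0=\alpha(d/R)$ and $\chi_j=\beta(d/R)\psi_j$. Then
\[
\chi_0^2+\sum_j\chi_j^2=1,\qquad|\nabla\chi_0|^2+\sum_j|\nabla\chi_j|^2\le Cd^{-2}1_{\{d\ge R\}} .
\]
Since $\omega_1$ is Lipschitz, $|\{X\in D:d(X)<r\}|\le C\ell^{m-1}r$. So at most $C(\ell/2^i)^{m-1}$ balls have radius between $2^i$ and $2^{i+1}$. The indices $j$ with $\chi_j\not\equiv0$ satisfy $r_j\ge R/C$. As $m\ge2$, there are at most $C(\ell/R)^{m-1}$ of them.

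Choose a continuous function $0\le P_R\le1$ that vanishes on $[0,2R]$ and equals $1$ on $[3R,\infty)$. By \eqref{IMS}, there is $a$, independent of $R$, such that for $\ell\ge R$
\begin{multline*}
Q_D(u)-(\mu_*+K\ell^{-2})\|u\|^2\ge Q_D^{P_R}(\chi_0u)-(\mu_*+aR^{-2})\|\chi_0u\|^2\\
+\sum_j\Big(Q_D(\chi_ju)-(\mu_*+ar_j^{-2})\|\chi_ju\|^2\Big).
\end{multline*}
By \eqref{index} and Lemma~\ref{lem:ball},
\[
\cN_\ell(\mu_*+K\ell^{-2})\le\cN_\ell^{P_R}(\mu_*+aR^{-2})+C(\ell/R)^{m-1}.
\]
The potential has raised the threshold to $\mu_*+1$, so \eqref{count} applies once $2aR^{-2}<1$. The left side of \eqref{claim} is therefore at most
\begin{equation}\label{almost}
\Theta^{P_R}(\mu_*+2aR^{-2})+CR^{1-m}.
\end{equation}

It remains to let $R\to\infty$. We have $P_R(|t|)-2aR^{-2}\ge-20a/(1+t^2)$. By Lemma~\ref{lem:log}, the functions $n^{P_R}(\nu,\eta,\mu_*+2aR^{-2})$ thus have a majorant that is independent of $R$ and whose integral in $\eta$ is bounded uniformly in $\nu$. They are also at most $n(\nu,\eta,\mu_*+2aR^{-2})$, which tends to $n(\nu,\eta,\mu_*)$ for a.e.\ $\eta$ by Lemma~\ref{lem:half}(b). By the reverse Fatou lemma, the upper limit of \eqref{almost} is at most $\Theta(\mu_*)$.
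\end{proof}

\section{Limit of the eigenvalues and eigenfunctions}\label{sec:lim}

From now on $P=0$. On a $C^1$ base the boundary can be flattened uniformly, and this gives a lower bound for each individual eigenvalue. For $0\le\kappa\le1$ put
\[
Y_\kappa(\nu)=\min_{\eta\in\nu^\perp}\big(Z^{\nu,\eta}+\kappa|\eta|^2\big).
\]
This is a continuous function of $\nu$. Let $z_\kappa(y)$ be the least of $\mu_*$ and of the numbers $Y_\kappa(\nu(s))$ with $s\in\del\omega_1$ and $|\ell s-y|\le R$.

\begin{lemma}\label{lem:C1}
If $\omega_1$ is $C^1$, then for $u\in V(\ell\omega_1)$
\[
Q_{\ell\omega_1}(u)+\kappa\|\nabla^\top u\|^2+CR^{-2}\|u\|^2\ge(1-o(1))\int z_\kappa(y)\|\chi_yu\|^2\,dy .
\]
Here $C$ is independent of $R$ and $\ell$, and $o(1)\to0$ as $\ell\to\infty$ with $R$ fixed, uniformly in $u$.
\end{lemma}

\begin{proof}
The localization inequality applies also to $\|\nabla^\top u\|^2$. It is therefore enough to show that $w=\chi_yu$ satisfies
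\[
Q_{\ell\omega_1}(w)+\kappa\|\nabla^\top w\|^2\ge(1-o(1))z_\kappa(y)\|w\|^2 .
\]
If $B(y,R)$ does not meet $\del(\ell\omega_1)$, this follows from \eqref{thr}. Otherwise let $\ell s$ be a common point, and take coordinates centred there with $\be_1=\nu=\nu(s)$. In $B(0,2R)$ the domain is $\{x_1<f(x')\}$, with $\sup|\nabla f|=o(1)$ and $\tilde\nu=\nu+o(1)$ uniformly in $s$. The function $\tilde w(x_1,x',\xi)=w(x_1+f(x'),x',\xi)$ belongs to $V(D_\nu)$, and $\|\tilde w\|=\|w\|$. The left side differs from $Q_{D_\nu}(\tilde w)+\kappa\|\nabla_{x'}\tilde w\|^2$ by $o(1)\|\nabla\tilde w\|^2$, which is $o(1)Q_{D_\nu}(\tilde w)$ by \eqref{korn}. Finally, the Fourier transform in $x'$ gives $Q_{D_\nu}(\tilde w)+\kappa\|\nabla_{x'}\tilde w\|^2\ge Y_\kappa(\nu)\|\tilde w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Since $k=o(\ell^m)$, \eqref{bulk} gives $\limsup\lambda_\ell^k\le\mu_*$.

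(i) We first note that $\Theta$ is strictly increasing wherever it is positive. Let $\lambda'<\lambda<\mu_*$ and $\Theta(\lambda')>0$. Then $Y_0(\nu(s))<\lambda'$ on a subset of $\del\omega_1$ of positive measure. For such normals, the set $\{\eta:\lambda'<Z^{\nu,\eta}<\lambda\}$ is open and nonempty, because $Z^{\nu,\eta}$ is continuous and unbounded on $\nu^\perp$. On this set $n(\nu,\eta,\lambda)>0=n(\nu,\eta,\lambda')$. Hence $\Theta(\lambda)>\Theta(\lambda')$.

Let $\bar\lambda$ be the supremum in the statement. If $\lambda<\bar\lambda$, then $\Theta(\lambda)<\theta$. By Theorem~\ref{th:main}, $\cN_\ell(\lambda)<k$ for large $\ell$, that is, $\lambda_\ell^k\ge\lambda$. If $\bar\lambda<\lambda<\mu_*$, then $\Theta(\lambda)>\theta$, and so $\lambda_\ell^k<\lambda$ for large $\ell$. This proves (i).

(ii) Since $z_0\ge Z_*$, Lemma~\ref{lem:C1} with $\ell\to\infty$ and then $R\to\infty$ gives $\liminf\lambda_\ell^1\ge Z_*$. If $Z_*=\mu_*$ we are done. Otherwise let $Z_*<\lambda<\mu_*$. The normal map of $\del\omega_1$ is continuous, and it is onto $S^{m-1}$, as one sees by maximizing linear functions on $\overline{\omega_1}$. Hence $\Theta(\lambda)>0$. As $k=o(\ell^{m-1})$, Theorem~\ref{th:main} gives $\lambda_\ell^k<\lambda$ for large $\ell$.

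(iii) There is $\delta>0$, independent of $R$, such that for large $\ell$ we have $z_0(y)\ge Z_*+\delta$ whenever $B(y,R)$ meets $\ell K$. Lemma~\ref{lem:C1} and (ii) give
\[
\delta\limsup_{\ell\to\infty}\int_{\ell K\times\omega_2}|u_\ell^k|^2\le CR^{-2},
\]
and $R$ is arbitrary. Next let $(\nu_\kappa,\eta_\kappa)$ minimize $Z^{\nu,\eta}+\kappa|\eta|^2$. For small $\kappa>0$ the minimum is below $\mu_*$. So Lemma~\ref{lem:C1} and (ii) yield
\[
\kappa\liminf_{\ell\to\infty}\|\nabla^\top u_\ell^k\|^2\ge Z^{\nu_\kappa,\eta_\kappa}+\kappa|\eta_\kappa|^2-Z_*\ge\kappa|\eta_\kappa|^2 .
\]
As $\kappa\to0$, the points $(\nu_\kappa,\eta_\kappa)$ stay bounded and accumulate only in $\cZ$. This proves \eqref{wrinkle}.
\end{proof}

\section{The gap phenomenon}\label{sec:gap}

Let $(\zeta,\phi)$ be a threshold wave with lateral stress $T$. Define $\mathbf b\in\R^m$ by $\mathbf b\cdot\nu=\re\int_{\omega_2}T\nu\cdot\overline\phi$.

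\begin{lemma}\label{lem:gap}
Write $\zeta=\eta+\tau\nu$ with $\eta\perp\nu$. If $\mathbf b\cdot\nu\le0$ and $T\nu\not\equiv0$, then $Z^{\nu,\eta}<\mu_*$.
\end{lemma}

\begin{proof}
Let $\cE=q_{\nu,\eta}-\mu_*\|\cdot\|^2$ and $v_\eps=e^{(\eps+i\tau)t}\phi$. Integration in $t$ gives
\[
\cE(v_\eps)=\frac1{2\eps}\big(q_\zeta(\phi)-\mu_*+2\eps\,\mathbf b\cdot\nu+O(\eps^2)\big)=\mathbf b\cdot\nu+O(\eps).
\]
Choose $\psi\in H_0^1(\omega_2;\C^N)$ with $\int T\nu\cdot\overline\psi=-1$, and a real $h\in C_c^\infty(\R)$ with $h(0)=1$. Put $w=e^{i\tau t}h(t)\psi$. As $\eps\to0$,
\[
\cE(v_\eps,w)\to\int_{-\infty}^0\Big(h(t)\big(q_\zeta(\phi,\psi)-\mu_*\langle\phi,\psi\rangle\big)+h'(t)\int_{\omega_2}T\nu\cdot\overline\psi\Big)dt=-1 ,
\]
because $\phi$ is an eigenfunction of $q_\zeta$. Thus $\cE(v_\eps+\delta w)\to\mathbf b\cdot\nu-2\delta+\delta^2\cE(w)$, which is negative for small $\delta>0$.
\end{proof}

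\begin{proof}[Proof of Theorem~\ref{th:gap}]
The divergence theorem gives $\int_{\del\omega_1}\nu\,ds=0$ and $\int_{\del\omega_1}\nu\otimes s\,ds=|\omega_1|I$. So a nonzero linear function of $\nu$ cannot vanish a.e.\ on $\del\omega_1$.

If $\mathbf b\ne0$, it follows that $\mathbf b\cdot\nu(s)<0$ on a set of positive measure, and there $T\nu(s)\not\equiv0$. If $\mathbf b=0$, it follows that $T\nu(s)\not\equiv0$ on a set of positive measure. In either case Lemma~\ref{lem:gap} applies on that set, and $Z_*<\mu_*$. By continuity in $\eta$, we have $\rho(\nu(s),\mu_*)>0$ there. Monotone convergence now gives $\Theta(\lambda)>0$ for some $\lambda<\mu_*$.
\end{proof}

\begin{remark}
Let $N=1$ and let $A$ be real. Write $\phi\in C_c^\infty(\omega_2)$ as $W\psi$ and use the equation for $W$. The cross term containing $\zeta$ is purely imaginary and drops out, so
\[
q_\zeta(\phi)-\mu(0)\|\phi\|^2=\int_{\omega_2}W^2A[(i\psi\zeta,\nabla\psi)]\ge c|\zeta|^2\|\phi\|^2 .
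\]
Thus $\mu_*=\mu(0)$, and \eqref{ND} holds with $\zeta_0=0$. Also $A[\nabla u]\ge A[\nabla|u|]$ for complex $u$, whence $Z^{\nu,\eta}\ge Z^{\nu,0}$ and $Z_*=Z_\circ$. So Theorems~\ref{th:limit} and~\ref{th:gap} recover the limit and the gap in Theorem~\ref{th:RS}. When $A_{12}\nabla W\not\equiv0$, Theorem~\ref{th:main} adds that the gap contains $\Theta(\mu_*)\ell^{m-1}(1+o(1))$ eigenvalues, with $0<\Theta(\mu_*)<\infty$.
\end{remark}

\section{Elastic layers}\label{sec:el}

\begin{proof}[Proof of Theorem~\ref{th:el}(i)]
Suppose that a threshold wave $(\zeta,\phi)$ has $T=0$. Let $e$ be the symmetric part of $(i\phi\otimes\zeta,\phi')$. The stress $\mathsf Ce$ is symmetric and its first two columns vanish, so $\mathsf Ce=\sigma(\xi)\,\be_3\otimes\be_3$ for a scalar function $\sigma$. Since $\mu_*>0$, the eigenvalue equation gives $\phi_1=\phi_2=0$ and $\sigma'=-\mu_*\phi_3$. The matrix $\mathsf S=\mathsf C^{-1}(\be_3\otimes\be_3)$ is real and $e=\sigma\mathsf S$. That is,
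\[
\phi_3'=\mathsf S_{33}\sigma,\qquad i\zeta_j\phi_3=2\mathsf S_{j3}\sigma,\qquad\mathsf S_{jk}\sigma=0\qquad(j,k\in\{1,2\}).
\]
The pair $(\phi_3,\sigma)$ is a nontrivial solution of a real linear system of ordinary differential equations, and $\phi_3(0)=0$. After multiplication by a constant it is therefore real. The zeros of $\sigma$ are simple, so $\sigma\ne0$ a.e. Comparing real and imaginary parts gives $\zeta=0$ and $\mathsf S_{j3}=\mathsf S_{jk}=0$ a.e. Hence $\be_3\otimes\be_3$ is an eigenvector of $\mathsf C(\xi)$ for a.e.\ $\xi$.

If $\mathsf Ce=2M(\xi)e+\Lambda(\xi)(\tr e)I$, this forces $\Lambda=0$ a.e. Then $\mu_*=q_0(\phi_3\be_3)=2\int M|\phi_3'|^2$, while $q_0(\phi_3\be_1)=\int M|\phi_3'|^2=\mu_*/2$. This contradicts the definition of $\mu_*$.
\end{proof}

Part (ii) rests on the fact that an incompressible plane motion cannot go below the threshold.

\begin{lemma}\label{lem:inc}
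Let $v=(v_1,v_3)\in H^1((-\infty,0)\times(0,\pi);\C^2)$ vanish for $\xi=0$ and $\xi=\pi$, and satisfy $\del_tv_1+\del_\xi v_3=0$. Let $e(v)$ be its symmetric gradient in $(t,\xi)$. Then $2\|e(v)\|^2\ge\|v\|^2$.
\end{lemma}

\begin{proof}
We may assume that $v$ is real. Put $\Psi(t,\xi)=\int_0^\xi v_1(t,\xi')\,d\xi'$, so that $v=(\Psi_\xi,-\Psi_t)$. The function $\Psi(\cdot,\pi)$ is constant and square integrable, hence zero. Thus $\Psi\in H^2$, and $\Psi=\Psi_\xi=0$ on both sides of the half-strip. Expand $\Psi=\sqrt{2/\pi}\sum_{j\ge1}a_j(t)\sin j\xi$. Since $2|e(v)|^2=(\Psi_{tt}-\Psi_{\xi\xi})^2+4\Psi_{t\xi}^2$, we have $2\|e(v)\|^2=\sum I_j$ and $\|v\|^2=\sum M_j$, where
\[
I_j=\|a_j''+j^2a_j\|^2+4j^2\|a_j'\|^2,\qquad M_j=\|a_j'\|^2+j^2\|a_j\|^2 .
\]

For real $a\in H^2(-\infty,0)$, put $w=a''+a$. Integration by parts gives
\[
\langle w,a+a'\rangle=\tfrac12\big(a(0)+a'(0)\big)^2+\|a\|^2-\|a'\|^2 .
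\]
The left side is at most $\|w\|^2+\frac12\|a\|^2+\frac12\|a'\|^2$. Therefore $\|a\|^2+\|a'\|^2\le2\|w\|^2+4\|a'\|^2$. Rescaling $t$, we obtain $I_j\ge\frac12j^2M_j$. Consequently
\[
I_2\ge M_2,\qquad I_j-M_j\ge\tfrac7{18}j^4\|a_j\|^2\quad(j\ge3).
\]
It is also clear that $I_1-M_1\ge-\|a_1\|^2$.

The conditions $\Psi_\xi(t,0)=\Psi_\xi(t,\pi)=0$ give $\sum_{j\text{ odd}}ja_j(t)=0$ for a.e.\ $t$. By the Cauchy--Schwarz inequality,
\[
\|a_1\|^2\le\Big(\frac{\pi^2}8-1\Big)\sum_{j\ge3}j^4\|a_j\|^2 .
\]
Since $\pi^2/8-1<1/4<7/18$, we conclude that $\sum(I_j-M_j)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:el}(ii)]
Integration by parts in $\xi$ gives
\[
q_\zeta(\phi)=|\zeta|^2\|\phi\|^2+\|\phi'\|^2+(\Lambda+1)\|\tr e\|^2\ge(1+|\zeta|^2)\|\phi\|^2 ,
\]
with equality for $\zeta=0$ and $\phi=\be_1\sin\xi$. So $\mu_*=1$ and \eqref{ND} holds. By rotation invariance it suffices to consider $\nu=\be_1$.

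\emph{The bound for $Z_*$.} Let $\eta=r\be_2$ with $r>0$, and let $\cE_r=q_{\be_1,\eta}-\|\cdot\|^2$. Take
\[
U_r=e^{rt}\sin\xi\,(1,i,0),\qquad w=\big(h(t)\psi'(\xi),\,0,\,-h'(t)\psi(\xi)\big),
\]
where $h\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(0,\pi)$ are real and $h'(0)\int_0^\pi\psi\cos\xi\,d\xi=1$. For both fields $\tr e=\del_tv_1+irv_2+\del_\xi v_3$ vanishes. Hence $\cE_r$ is independent of $\Lambda$ on their span. For $U_r$ we have $2|e|^2=(8r^2\sin^2\xi+2\cos^2\xi)e^{2rt}$ and $|U_r|^2=2e^{2rt}\sin^2\xi$, so $\cE_r(U_r)=2\pi r$. As $r\to0$, $\cE_r(w)$ stays bounded and
\[
\cE_r(U_r,w)\to\int_{-\infty}^0\!\int_0^\pi\big((h\psi''-h''\psi)\cos\xi-h\psi'\sin\xi\big)\,d\xi\,dt=-1 .
\]
Choosing first $\eps>0$ and then $r>0$ small, we get $\cE_r(U_r+\eps w)<0$. The Rayleigh quotient of this function is a number $1-\delta<1$ that does not depend on $\Lambda$.

\emph{The limit of $Z_\circ$.} We have $Z_\circ\le\mu(0)=1$, by the test functions used for \eqref{bulk}. Let $q^\Lambda$ denote $q_{\be_1,0}$ for the parameter $\Lambda$. Then
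\[
q^0(v)=\|\nabla v_2\|^2+2\|e(v_1,v_3)\|^2,\qquad q^\Lambda(v)=q^0(v)+\Lambda\|\del_tv_1+\del_\xi v_3\|^2 .
\]
Suppose that $\Lambda_i\to\infty$, $\|v^i\|=1$ and $q^{\Lambda_i}(v^i)\le1-\gamma$ for some $\gamma>0$. By \eqref{coer} for $\Lambda=0$, a subsequence converges weakly in $V(\R_-)$ to some $v$, and $\del_tv_1+\del_\xi v_3=0$. Lemma~\ref{lem:inc} and Poincar\'e's inequality for $v_2$ give $q^0(v)\ge\|v\|^2$.

The remainders $w^i=v^i-v$ tend weakly to zero. By Lemma~\ref{lem:half}(a), $q^0$ has no essential spectrum below $1$, so $q^0(w^i)\ge\|w^i\|^2-o(1)$. Therefore
\[
1-\gamma\ge q^0(v^i)=q^0(v)+q^0(w^i)+o(1)\ge\|v\|^2+\|w^i\|^2-o(1)=1-o(1),
\]
which is impossible. Hence $Z_\circ\to1$ as $\Lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:E1}
Fix $\Lambda$ with $Z_*<Z_\circ$, and add $\eps|G|^2$ to $A[G]$. By \eqref{coer}, each $Z^{\nu,\eta}$ changes by a factor between $1$ and $1+C\eps$. For small $\eps$ we thus obtain a real system with constant coefficients that satisfies \eqref{E1} and still has $Z_*<Z_\circ$.

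Now choose $a$ strictly between these two numbers, and append an uncoupled fourth component with energy density $a|\nabla u_4|^2$. The threshold of the enlarged system is $a$. Its only threshold waves have $\zeta=0$ and $\phi$ proportional to $\be_4\sin\xi$, and for them $T=0$. Moreover, $Z^{\nu,0}=a$ for every $\nu$. Both the formula and the criterion of Theorem~\ref{th:RS} therefore predict that there is no gap. Nevertheless, on every $C^1$ base, $\lambda_\ell^k\to Z_*<a$ for each $k$.
\end{remark}

\end{document}
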